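\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title{Exact hyperelliptic Szpiro inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a symplectic fibration of genus $g$ over a surface of genus $h$, with $D$ singular fibers and $N$ critical points, modelled on an equation $y^2=x^{2g+1}+\cdots$ with at most double roots. We find all triples $(h,D,N)$ that occur. The largest value of $N$ is $4g(2g+1)\lfloor (2h-2+D)/(4g-2)\rfloor$, and algebraic families attain it. For the wider class studied by Bogomolov, Katzarkov and Pantev we find the largest $N$ over the sphere to within $8g+4$, and exactly for most $D$ when $g$ is odd. We also prove a sharp bound for the minimal discriminant with no hypothesis on the reduction.
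\end{abstract}

\tableofcontents

\section{Introduction}

Szpiro \cite{Sz} showed that a semistable elliptic pencil with $D$ singular fibers has at most $6(D-2)$ critical points, and a proof by group theory was found in \cite{ABKP}. Prompted by a conjecture of Lockhart \cite{L}, Bogomolov, Katzarkov and Pantev \cite{BKP} proved the bound $N\le(4g+2)D$ for the number of critical points of a hyperelliptic symplectic fibration of genus $g$ over $S^2$ with a section and with non-separating vanishing cycles.

Let $h$ be the genus of the base, and put
\[
\chi=2h-2+D.
\]
Beauville \cite{Be02} obtained $N<(4g+2)\chi$ for all non-trivial semistable algebraic families. Braungardt and Kotschick \cite{BK} treated all semistable symplectic fibrations, with the bound $6g(D-1)$ over the sphere. In the hyperelliptic mapping class group, the stable commutator length of a non-separating twist is at least $1/(8g+4)$ by Monden \cite{Mon}, and at most $1/(2(2g+3+1/g))$ by Calegari, Monden and Sato \cite{CMS}.

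These results concern the rate at which $N$ can grow. Here we ask for the exact maximum of $N$ when $g$, $h$ and $D$ are given. We assume throughout that $g\ge2$ and $D\ge1$.

Call a fibration \emph{nodal hyperelliptic} if its monodromy is hyperelliptic and each vanishing cycle is non-separating and invariant under the involution. These are the fibrations of \cite{BKP}, with any base and without the section. Call it \emph{pointed} if, in addition, the monodromy fixes a Weierstrass point through which no vanishing cycle passes. Pointed fibrations are the symplectic counterparts of Lockhart's equations $y^2=x^{2g+1}+\cdots$ with at most double roots, and $N$ corresponds to the degree of the discriminant. For them we have a complete answer.

\begin{thm}\label{A}
A pointed nodal hyperelliptic fibration of genus $g$ with invariants $(h,D,N)$ exists if and only if $D\le N$ and
\[
N=4g(2g+1)k\quad\text{for an integer $k\ge1$ with}\quad (4g-2)k\le\chi .
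\]
Thus there is none when $\chi<4g-2$. Otherwise the largest number of critical points is
\[
4g(2g+1)\left\lfloor\frac{2h-2+D}{4g-2}\right\rfloor ,
\]
and it is attained by an algebraic family.
\end{thm}

For instance, a pointed fibration over $S^2$ has at least $4g$ singular fibers. The next theorem covers all the fibrations of \cite{BKP}.

\begin{thm}\label{B}
Every nodal hyperelliptic fibration satisfies
\begin{equation}\label{eq-B}
N\le(4g+2)\left\lfloor\frac{(g+1)\chi}{2g}\right\rfloor .
\end{equation}
Let $h=0$ and $D\ge6$. Write $D-2=2gk+r$ with $0\le r<2g$, and put
\[
N_0=(4g+2)\bigl((g+1)k+2\lfloor r/4\rfloor\bigr).
\]
Then the largest number $N_{\max}$ of critical points satisfies $N_0\le N_{\max}\le N_0+8g+4$, and $N_0$ is attained by a fibration with a section. Moreover $N_{\max}=N_0$ in the following cases:
\begin{itemize}
\item $g$ is odd, and either $r<g$ or $r\not\equiv3\pmod 4$;
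\item $g$ is even, and either $4\mid r$, or $r<g$ and $r\equiv1\pmod4$.
\end{itemize}
\end{thm}

Finally, for algebraic families we remove all hypotheses on the singular fibers. Let $B$ be a smooth projective complex curve of genus $h$. A hyperelliptic curve of genus $g$ over $\C(B)$ with a rational Weierstrass point has an equation
\begin{equation}\label{eq-W}
y^2=x^q+a_2x^{q-2}+\dots+a_q,\qquad q=2g+1,\quad a_i\in H^0(B,L^{2i}),
\end{equation}
for some line bundle $L$. We can choose it \emph{minimal}, which means that there is no point $p$ with $\ord_pa_i\ge2i$ for all $i$. Its discriminant $\Delta$ is a section of $L^{2q(q-1)}$.

\begin{thm}\label{C}
Suppose that the discriminant of a minimal equation \eqref{eq-W} has $D\ge1$ distinct zeros, and that all the $a_i$ vanish at exactly $D_0$ of them. Then
\[
\deg\Delta\le2g(2g+1)(2h-2+D+D_0).
\]
For each $g$, equality occurs over $\PP^1$ whenever $D-2$ is a positive multiple of $4g-2$ and $D_0\le D$ is even.
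\end{thm}

In genus one, $D+D_0$ would be the degree of the conductor, and the formula becomes Szpiro's.

The argument of \cite{BKP} measures displacement on a Lagrangian Grassmannian. We measure it on the circles of geodesic rays that leave the branch points. Baykur, Korkmaz and Monden \cite{BKM} used such a circle, together with the Milnor--Wood inequality, to bound the self-intersection of a section. We apply their idea at all the branch points of the quotient sphere. The extremal examples come from Veech's regular polygons \cite{V}. The slope $2g+3+1/g$ of \eqref{eq-B} is the constant that appears in the upper bound of \cite{CMS}.

Section~\ref{sec-setup} translates fibrations into relations. Section~\ref{sec-tr} contains the estimate on translation numbers, and Section~\ref{sec-up} derives the upper bounds in Theorems \ref{A} and \ref{B} from it. The examples are constructed in Section~\ref{sec-ex}, and Theorem~\ref{C} is proved in Section~\ref{sec-arb}. Section~\ref{sec-rem} discusses the cases that we do not settle.

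\section{Hyperelliptic fibrations and relations}\label{sec-setup}

Put $n=2g+2$ and $q=2g+1$. Let $\Delta_g$ be the centralizer of a hyperelliptic involution $\iota$ in the mapping class group of a closed surface of genus $g$. Let $\Gamma_n$ be the mapping class group of the sphere with $n$ marked points. We use the following results of Birman and Hilden \cite{BH}; see also \cite[Chapter 9]{FM}.

\begin{itemize}
\item[(H1)] There is a central extension $1\to\langle\iota\rangle\to\Delta_g\to\Gamma_n\to1$.
\item[(H2)] The twist about a non-separating curve lies in $\Delta_g$ exactly when the curve is isotopic to the preimage of an arc joining two marked points. It then covers the half twist about this arc. Disjoint non-isotopic curves of this kind correspond to disjoint arcs.
\item[(H3)] The twists $t_1,\dots,t_{2g+1}$ over a chain of arcs satisfy the braid relations, and
\[
t_1\cdots t_{2g+1}t_{2g+1}\cdots t_1=\iota,\qquad (t_1\cdots t_{2g})^{2g+1}=\iota,\qquad(t_1\cdots t_{2g+1})^{2g+2}=1.
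\]
\item[(H4)] The abelianization of $\Delta_g$ is generated by the common class of the twists in (H2). It has order $4g+2$ for even $g$ and $8g+4$ for odd $g$.
\end{itemize}

An element of $\Delta_g$ is \emph{nodal} if it is a non-empty product of right-handed twists over pairwise disjoint arcs, with repetitions allowed. Its \emph{length} is the number of twists in the product.

\begin{defi}
A \emph{nodal hyperelliptic fibration} with invariants $(h,D,N)$ is a Lefschetz fibration whose monodromy is given by a relation
\begin{equation}\label{eq-rel}
[\alpha_1,\beta_1]\cdots[\alpha_h,\beta_h]\,T_1\cdots T_D=1
\end{equation}
in $\Delta_g$, where the monodromies $T_j$ of the singular fibers are nodal and have total length $N$. It is \emph{pointed} if there is a marked point $w$ which is fixed by all $\alpha_i,\beta_i$ and is not an endpoint of any of the arcs.
\end{defi}

Every relation \eqref{eq-rel} defines a semistable Lefschetz fibration, and its total space carries a symplectic form for which the fibers are symplectic \cite{GS}. A nodal element of length at least two is a product of two nodal elements. So we can always \emph{split} a singular fiber, replacing $D$ by $D+1$, as long as $D<N$.

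Suppose that the polynomial in \eqref{eq-W} has at most double roots over each point of $B$. Near a double root the surface has a local equation $y^2=x^2-t^m$. This contributes $m$ to $\deg\Delta$, and $m$ critical points to the minimal resolution. The resolution is therefore a pointed nodal hyperelliptic fibration, with $w=\infty$ and $N=\deg\Delta$.

\section{Translation numbers}\label{sec-tr}

Let $\mathcal H$ be the group of increasing homeomorphisms of $\R$ that commute with $z:x\mapsto x+1$. The translation number $\tau(\gamma)=\lim\gamma^m(0)/m$ is invariant under conjugation. It satisfies $\tau(\gamma^m)=m\tau(\gamma)$ and $\tau(z\gamma)=\tau(\gamma)+1$. For an integer $k$ we have:
\begin{itemize}
\item[(a)] if $\tau(\gamma)<k$, then $\gamma(x)<x+k$ for all $x$;
\item[(b)] if $\tau(\gamma)\le k$, then $\gamma(x)\le x+k$ for some $x$.
\end{itemize}
Indeed, one point with $\gamma(x)\ge x+k$ forces $\tau(\gamma)\ge k$. If $\gamma(x)>x+k$ everywhere, then periodicity makes the inequality uniform, and $\tau(\gamma)>k$.

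The next lemma is the form of the Milnor--Wood inequality found in \cite{EHN}.

\begin{lem}\label{lem-MW}
Suppose that $[\alpha_1,\beta_1]\cdots[\alpha_h,\beta_h]\,\gamma_1\cdots\gamma_D=z^e$ in $\mathcal H$, with $D\ge1$. Let $k_j>\tau(\gamma_j)$ be integers, and put $K=\sum k_j$.
\begin{itemize}
\item[(i)] If $h\ge1$, then $e\le K+2h-2$.
\item[(ii)] If $h=0$, then $e\le K-1$. If also $D\ge2$ and $\tau(\gamma_j)\le k_j-1$ for some $j$, then $e\le K-2$.
\end{itemize}
\end{lem}

\begin{proof}
By (a), $\gamma_1\cdots\gamma_D(x)<x+K$ for all $x$. This gives the first claim of (ii). For the second, permute the factors cyclically so that $j=D$. By (b) there is an $x$ with $\gamma_D(x)\le x+k_D-1$. Applying the other factors gives $x+e<x+K-1$.

For (i), consider one commutator $[\alpha,\beta]=\alpha\alpha'$, where $\alpha'=\beta\alpha^{-1}\beta^{-1}$. Multiplying $\alpha$ by a power of $z$, we may assume $0\le\tau(\alpha)<1$. Then $\tau(\alpha')\le0$. By (a) and (b), $[\alpha,\beta](y)<y+2$ for all $y$, and $[\alpha,\beta](y)<y+1$ for some $y$. Hence the product $c$ of the $h$ commutators satisfies $c(y)<y+2h-1$ for some $y$. Write $y=\gamma_1\cdots\gamma_D(x)$. Then $x+e=c(y)<x+K+2h-1$.
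\end{proof}

We also need the Nielsen--Thurston action; see \cite{SW}. Let $S$ be a compact oriented surface, possibly with finitely many interior points removed, of negative Euler characteristic. Let $\Map(S)$ be its mapping class group relative to the boundary, and let $\partial$ be a boundary component.

\begin{lem}\label{lem-action}
There is a homomorphism $\Map(S)\to\mathcal H$ which sends the twist about $\partial$ to $z$. It sends every product of twists about disjoint essential curves, none of them parallel to $\partial$, to an element with $\tau=0$.
\end{lem}

\begin{proof}
Give $S$ a complete hyperbolic metric of finite area with geodesic boundary, and fix a lift $\tilde\partial$ of $\partial$ to the universal cover. The closure of the universal cover in the closed hyperbolic disc is bounded by a circle. Removing the closure of $\tilde\partial$ from this circle leaves an open interval $I$.

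A mapping class acts on $I$ through its lift that fixes $\tilde\partial$ pointwise. The twist about $\partial$ is central. It acts on $I$ as a generator of the group of deck transformations preserving $\tilde\partial$, and this action is free. So we can identify $I$ with $\R$ in such a way that this twist becomes $z$.

A product of twists as in the statement is the identity on an essential subsurface $S_0\supset\partial$ of negative Euler characteristic. Its lift is the identity on the component of the preimage of $S_0$ that contains $\tilde\partial$. This component contains other lifts of $\partial$, and these lie in $I$. Hence the action on $I$ has a fixed point.
\end{proof}

\section{The upper bounds}\label{sec-up}

Fix a nodal hyperelliptic fibration, and let $B^\circ$ be its base with the critical values removed. Pass to a finite connected unramified cover of $B^\circ$, of degree $d$, over which the monodromy fixes all $n$ marked points. If the cover has genus $h'$ and $D'$ punctures, then $2h'-2+D'=d\chi$.

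The monodromy of the cover gives a relation of the shape \eqref{eq-rel} in the pure mapping class group of the marked sphere. Its local monodromies are pure, so every half twist occurs in them to an even power. They are therefore products of right-handed Dehn twists about disjoint curves, each of which surrounds two marked points. Let $m_{ab}$ be the total number of these twists about curves surrounding the pair $\{a,b\}$. Then
\begin{equation}\label{eq-sum}
\sum_{\{a,b\}}m_{ab}=\frac{dN}2 .
\end{equation}

\begin{prop}\label{prop-key}
For any three distinct marked points $i,j,l$,
\[
m_{jl}+\sum_{a\ne i,j,l}m_{ia}\le d\chi .
\]
\end{prop}

\begin{proof}
Remove a small open disc around each marked point $a$. This gives a surface $S$ with boundary components $\partial_a$. The group $\Map(S)$ is a central extension of the pure mapping class group by the free abelian group on the boundary twists $t_{\partial_a}$. Lift each local monodromy to the product $\tilde T_\nu$ of the twists about the same curves, and lift the other generators arbitrarily. We obtain
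\begin{equation}\label{eq-lift}
\prod_{\mu=1}^{h'}[\tilde\alpha_\mu,\tilde\beta_\mu]\cdot\tilde T_1\cdots\tilde T_{D'}=\prod_at_{\partial_a}^{\psi_a}
\end{equation}
for some integers $\psi_a$.

Cap off all boundary components except $\partial_i,\partial_j,\partial_l$. The mapping class group of the resulting pair of pants is free abelian on its three boundary twists, so the commutators disappear. A curve becomes parallel to $\partial_i$ exactly when it separates $i$ from both $j$ and $l$. For a curve surrounding a pair, this means that the pair is $\{j,l\}$, or is $\{i,a\}$ with $a\ne j,l$. Comparing the exponents of $t_{\partial_i}$ shows that the left side of the asserted inequality equals $\psi_i$.

Return to \eqref{eq-lift}, and absorb $\prod_{a\ne i}t_{\partial_a}^{-\psi_a}$ into $\tilde T_{D'}$. Apply Lemma~\ref{lem-action} with $\partial=\partial_i$. We get a relation in $\mathcal H$ with right side $z^{\psi_i}$, in which all $D'$ local factors have translation number zero. If $h'=0$ then $D'\ge2$, because a non-empty product of right-handed twists about disjoint essential curves is not trivial. So Lemma~\ref{lem-MW} applies with all $k_\nu=1$, and it gives $\psi_i\le2h'-2+D'=d\chi$.
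\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{B}]
Sum Proposition~\ref{prop-key} over the $n\binom{n-1}2$ choices of a point $i$ and an unordered pair $\{j,l\}$. Each $m_{ab}$ occurs $n-2$ times as the first term, and $(n-2)(n-3)$ times inside the sum. By \eqref{eq-sum},
\[
(n-2)^2\,\frac{dN}2\le\frac{n(n-1)(n-2)}2\,d\chi ,
\]
that is, $N\le(2g+1)(g+1)\chi/g$. By (H4) we have $N=(4g+2)m$ for an integer $m$, which is even when $g$ is odd. Thus $m\le(g+1)\chi/2g$, which is \eqref{eq-B}.

Now let $\chi=2gk+r$, and put $m'=m-(g+1)k$. Then
\[
m'\le\frac r2+\frac r{2g},\qquad\text{where }\ \frac r{2g}<1,
\]
and $m'$ is even when $g$ is odd. It follows that $m'\le2\lfloor r/4\rfloor+2$ in every case.

If $g$ is odd, then $m'\le2\lfloor r/4+r/4g\rfloor$. This equals $2\lfloor r/4\rfloor$ unless $r\equiv3\pmod4$ and $r\ge g$. For any $g$, we have $\lfloor r/2+r/2g\rfloor=2\lfloor r/4\rfloor$ if $4\mid r$, and also if $r\equiv1\pmod4$ and $r<g$. So $N\le N_0$ in all the cases listed in the theorem.
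\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{A}]
Clearly $D\le N$. Since the fibration is pointed, $m_{aw}=0$ for all $a$. Take $l=w$ in Proposition~\ref{prop-key}, and sum over the $q(q-1)$ ordered pairs $(i,j)$ of other marked points. Each $m_{ab}$ with $a,b\ne w$ occurs $2(q-2)$ times. By \eqref{eq-sum},
\begin{equation}\label{eq-pointed}
(q-2)N\le q(q-1)\chi .
\end{equation}

The stabilizer of $w$ in $\Gamma_n$ is the quotient of the braid group $B_q$ by its center. The center is generated by the full twist $\theta$, which has exponent sum $q(q-1)$. Project \eqref{eq-rel} to this stabilizer and lift it to $B_q$, taking half twists to half twists. The left side becomes $\theta^e$ for some $e$. Comparing exponent sums gives $N=q(q-1)e$.

Choose the chain in (H3) so that its last arc ends at $w$. The homomorphism $B_q\to\Delta_g$ defined by $t_1,\dots,t_{2g}$ sends $\theta$ to $\iota$. It sends each lifted half twist to the Dehn twist we started from. It also recovers $\alpha_i$ and $\beta_i$ up to the central element $\iota$, so it recovers their commutators. Hence $\iota^e=1$, and $e=2k$ is even. We conclude that $N=4g(2g+1)k$, and \eqref{eq-pointed} becomes $(4g-2)k\le\chi$.
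\end{proof}

\section{Extremal fibrations}\label{sec-ex}

\subsection{Pointed fibrations}

We pull back the family of curves defined by Dickson polynomials; see \cite{TTV}. The base changes come from Riemann's existence theorem, as in the construction of the extremal cases of Davenport's inequality \cite{Z}.

We use two theorems on cellular embeddings of connected graphs in closed oriented surfaces, with multiple edges allowed \cite[Section 3.4]{GT}. The genera of the embeddings of a given graph form an interval of integers (Duke). A $4$-edge-connected graph has an embedding with at most two faces (Jungerman, Xuong).

\begin{lem}\label{lem-cover}
Let $k\ge1$, $h\ge0$ and $1\le D\le4kq$, and assume $2h-2+D\ge(4g-2)k$. Then there are a curve $B$ of genus $h$ and a map $\varphi:B\to\PP^1$ of degree $4kq$ such that all zeros of $\varphi$ have order $q$, all poles have order $2$, and $\varphi^{-1}(1)$ consists of $D$ points.
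\end{lem}

\begin{proof}
Arrange $4k$ vertices in a cycle, and join consecutive vertices alternately by $g$ and by $g+1$ parallel edges. This graph is planar, $q$-regular and $2g$-edge-connected. By Euler's formula, an embedding of genus $h_0$ with $F$ faces satisfies
\[
2h_0-2+F=2kq-4k=(4g-2)k .
\]
In particular $F$ is even. By the two theorems above, every $h_0$ with $0\le h_0\le(2g-1)k$ occurs.

An embedding defines three permutations of the $4kq$ half-edges, with product one, which generate a transitive group. The permutation $\sigma_0$ rotates the half-edges at each vertex, and its cycles have length $q$. The permutation $\sigma_\infty$ exchanges the two halves of each edge. The third permutation $\sigma_1$ has $F$ cycles.

We now add simple branch points away from $0,1,\infty$. For a transposition $s$, we may replace the entry $\sigma_1$ by the two entries $\sigma_1s,\ s$. According to the choice of $s$, this splits one cycle over $1$ or merges two cycles. By the Riemann--Hurwitz formula, a splitting preserves the genus and a merging raises it by one. We may also append two equal transpositions. This raises the genus by one and does not change $\sigma_1$.

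If $h\le(2g-1)k$, take $h_0=h$. Then $F\le D$ by hypothesis, and we perform $D-F$ splittings. If $h>(2g-1)k$, take $h_0=(2g-1)k$, so that $F=2$. Perform one merging if $D=1$, and $D-2$ splittings otherwise. Then append pairs of transpositions until the genus is $h$. In both cases the splittings are possible because $D\le4kq$. Riemann's existence theorem now provides $B$ and $\varphi$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{A}]
Let $P(x,a)$ be the polynomial determined by $P(u+v,uv)=u^q+v^q$. It is monic of degree $q$ in $x$. It is homogeneous of weight $q$ when $x$ and $a$ have weights $1$ and $2$.

Write $a=uv$ and $b=-(u^q+v^q)$. The roots of $P(x,a)+b$ are $x_\zeta=\zeta u+\zeta^{-1}v$, where $\zeta^q=1$. They satisfy
\[
x_\zeta-x_{\zeta'}=(\zeta-\zeta')\bigl(u-(\zeta\zeta')^{-1}v\bigr).
\]
So if $(a,b)\ne(0,0)$, each root coincides with at most one other. Each $q$-th root of unity equals $\zeta\zeta'$ for exactly $g$ unordered pairs $\zeta\ne\zeta'$. Hence the discriminant is a non-zero constant times
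\[
(u^q-v^q)^{2g}=(b^2-4a^q)^g .
\]

Suppose first that $D\le4kq$. Take $\varphi$ from Lemma~\ref{lem-cover}, and write $\operatorname{div}\varphi=qE_0-2E_\infty$. Put $M=\mathcal O(E_\infty-gE_0)$. Since $qE_0\sim2E_\infty$, we have
\[
M^2\cong\mathcal O(E_0),\qquad M^q\cong\mathcal O(E_\infty),\qquad\deg M=2k .
\]
Choose a square root $L$ of $M$. Choose sections $a$ of $L^4$ and $b$ of $L^{2q}$ with divisors $E_0$ and $E_\infty$, scaled so that $4a^q/b^2=\varphi$. They have no common zero. Therefore
\[
y^2=P(x,a)+b
\]
has at most double roots, and defines an algebraic pointed nodal hyperelliptic fibration. Its singular fibers lie over the $D$ points of $\varphi^{-1}(1)$, and $N=g\deg\varphi=4g(2g+1)k$.

If $4kq<D\le N$, start from the example with base genus $h$ and $4kq$ singular fibers, and split fibers. That example exists because $4kq-2\ge(4g-2)k$.

Finally, let $k=\lfloor\chi/(4g-2)\rfloor\ge1$. Then
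\[
D\le\chi+2\le(4g-2)(k+1)+1\le4kq ,
\]
so the maximum is attained by an algebraic family.
\end{proof}

\subsection{Fibrations over the sphere}

Call a relation $UVW=c$ in $\Delta_g$ \emph{adapted} if:
\begin{itemize}
\item $c\in\{1,\iota\}$;
\item $U$ is a non-empty positive word in the $t_i$ with $i$ odd;
\item $V$ is a non-empty positive word in the $t_i$ with $i$ even;
\item $W$ is given as a product of nodal elements.
\end{itemize}
The elements $U$ and $V$ are nodal. The \emph{size} of the relation is the number of factors of $W$, and its \emph{length} is the total length of all its factors.

\begin{lem}\label{lem-glue}
Two adapted relations $UVW=c$ and $U'V'W'=c'$ yield an adapted relation with right side $cc'$. Its size is the sum of their sizes, and its length is the sum of their lengths.
\end{lem}

\begin{proof}
We have
\[
(U'U)(VV')=c\,U'W^{-1}V'=cc'\,(U'W^{-1}U'^{-1})\,W'^{-1}.
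\]
Hence $(U'U)(VV')\cdot W'\cdot(U'WU'^{-1})=cc'$. Conjugates of nodal elements are nodal, so this relation is adapted.
\end{proof}

This is a fiber sum in which two pairs of singular fibers are merged.

\begin{proof}[End of the proof of Theorem~\ref{B}]
Let $G\subset\Delta_g$ be the subgroup generated by $t_1^2,t_2,\dots,t_{2g+1}$. Put
\[
\varepsilon=t_1^2t_2\cdots t_{2g+1},\qquad U=t_1^2t_3t_5\cdots t_{2g+1},\qquad V=t_2t_4\cdots t_{2g}.
\]
Suppose that group elements are indexed by the vertices of a tree, and that those at non-adjacent vertices commute. Then their products in any two orders are conjugate in the group they generate \cite[V.6.1, Lemme 1]{Bou}. So $\varepsilon$ is conjugate to $UV$ in $G$. Likewise $t_{2g+1}\cdots t_2$ is conjugate in $G$ to $(t_3t_5\cdots t_{2g+1})V$, which is a product of two nodal elements.

The first relation in (H3) gives $\varepsilon\cdot t_{2g+1}\cdots t_2=\iota$. After conjugation it becomes an adapted relation of size $2$ and length $4g+2$, with right side $\iota$.

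In the braid group on $n$ strands, the full twist equals both $(\sigma_1\cdots\sigma_{n-1})^n$ and $(\sigma_1^2\sigma_2\cdots\sigma_{n-1})^{n-1}$. So the last relation in (H3) gives $\varepsilon^q=1$, and hence $(VU)^q=1$. This reads
\[
\prod_{i=0}^{q-1}(U^iVU^{-i})\cdot U^q=1 .
\]
Moving $U^q$ cyclically to the front, we get
\[
U^q\cdot V\cdot\prod_{i=1}^{q-1}(U^iVU^{-i})=1 .
\]
This is an adapted relation of size $2g$ and length $(4g+2)(g+1)$.

Use Lemma~\ref{lem-glue} to combine $2\lfloor r/4\rfloor$ copies of the relation of size $2$ with $k$ copies of the relation of size $2g$. At least one copy is used, since $D\ge6$. The right side is $1$. We obtain a fibration over $S^2$ with $N_0$ critical points and $D'=2+2gk+4\lfloor r/4\rfloor$ singular fibers. Here $6\le D'\le D\le D'+3$, and
\[
N_0\ge(2g+1)(D'-2)\ge D'+3 .
\]
So we can split fibers until there are exactly $D$ of them.

It remains to find a section. Before the splitting, all factors lie in $G$, and $G$ fixes the Weierstrass point at the beginning of the chain. The relation therefore lifts, by equivariant representatives, to the mapping class group of the surface marked at that point. The element $t_1^2$ lifts to the product of the twists about two parallel curves, one on each side of the point. Thus the fibration has a section. Splitting only perturbs the projection near its critical points, so the section persists.
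\end{proof}

\section{Arbitrary reduction}\label{sec-arb}

\begin{proof}[Proof of Theorem~\ref{C}]
Put $e=2\deg L$, so that $\deg\Delta=q(q-1)e$. Away from the zeros of $\Delta$, the roots of \eqref{eq-W} are $q$ distinct points in a fiber of $L^2$. Their monodromy takes values in $B_q$ modulo its center.

A local trivialization of $L$ at a zero $p$ of $\Delta$ defines a braid $\gamma_p$ of exponent sum $\ord_p\Delta$. Suitable conjugates of these braids, denoted by the same letters, satisfy
\[
[\alpha_1,\beta_1]\cdots[\alpha_h,\beta_h]\prod_p\gamma_p=\theta^e
\]
in $B_q$. Here the power of the full twist $\theta$ is determined by the exponent sum. Lemma~\ref{lem-action}, applied to the punctured disc, maps this relation to $\mathcal H$ and sends $\theta$ to $z$.

Let $\omega_p=\min_i(\ord_pa_i)/i$. Minimality says that $0\le\omega_p<2$, and $\omega_p>0$ at exactly $D_0$ points. We claim that $\tau(\gamma_p)=\omega_p$.

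By the Newton polygon, $\omega_p$ is the least valuation of a root. After a base change $t=s^m$, the roots take the form $s^{m\omega_p}\rho_i(s)$, where the $\rho_i$ are holomorphic and not all $\rho_i(0)$ vanish. The roots sum to zero, so the values $\rho_i(0)$ are not all equal. The braid traced by the $\rho_i$ is then a product of twists about disjoint curves which surround proper subsets of the roots. These subsets are the clusters of roots that agree to a given order. So this braid has translation number zero. It differs from $\gamma_p^m$ by the factor $\theta^{m\omega_p}$, which proves the claim.

Apply Lemma~\ref{lem-MW} with $k_p=1$ if $\omega_p=0$, and $k_p=2$ otherwise. Then $K=D+D_0$, and we must show $e\le2h-2+K$. If $h\ge1$, this is part (i). Let $h=0$.
\begin{itemize}
\item Suppose some $\omega_p$ vanishes. Then $D\ge2$, since $D=1$ would give $e=\tau(\gamma_p)=0$, whereas $\Delta$ has a zero. Part (ii) gives $e\le K-2$.
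\item Suppose no $\omega_p$ vanishes. Then $K=2D$ and $e\le K-1$. Since $e$ is even, $e\le K-2$.
\end{itemize}
This proves the inequality.

For equality, choose distinct $c_1,\dots,c_q\in\C$. Let $\rho_i(t)$ be $\prod_{l\ne i}(t-c_l)$ minus the mean of these $q$ products. Then
\[
\rho_i-\rho_j=(c_i-c_j)\prod_{l\ne i,j}(t-c_l).
\]
Thus the $\rho_i$ are sections of $\mathcal O(q-2)$ with sum zero. They are distinct except at the $q$ points $c_l$, and they are nowhere all equal.

Pull them back by a map $\PP^1\to\PP^1$ of even degree $d$ that is totally ramified over $c_1$ and $c_2$. The equation $y^2=\prod(x-\rho_i)$ is then minimal, with $D_0=0$ and $e=d(2g-1)=D-2$. Now multiply all the roots by a form with simple zeros at an even number $D_0$ of the $D$ singular values. This raises $e$ by $D_0$. It makes $\omega_p=1$ at those points, so the equation remains minimal, and equality still holds.
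\end{proof}

The last examples show that the restriction to double roots in Theorem~\ref{A} matters. Without it, the best ratio $\deg\Delta/\chi$ grows quadratically in $g$, even when $D_0=0$.

\section{Concluding remarks}\label{sec-rem}

\noindent{\bf(i)} Theorem~\ref{B} falls short of an exact formula. In the residue classes not listed there we know $N_{\max}$ only to within $8g+4$. Our two basic relations do not always give the best fibration.

For example, let $\phi(x)=x^2+x^{-2}$, and let $u$ be a M\"obius transformation that permutes $2,-2,\infty$ cyclically. Following Beauville \cite{Be81}, consider the double cover of $\PP^1\times\PP^1$ branched along the curves $\phi(x)=t$ and $\phi(x)=u(t)$. It has fiber genus $3$. The three fibers over $2,-2,\infty$ have four critical points each, and the two fibers over the fixed points of $u$ have eight each. So $D=5$ and $N=28$, which is equality in \eqref{eq-B} with $r=g=3$. (If this is the genus three pencil meant in \cite{Be02}, the value $40$ given there should read $28$.) We do not know whether such examples exist in large genus.

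\medskip
\noindent{\bf(ii)} For algebraic families, the inequality in Theorem~\ref{A} has an explanation in Hodge theory. The form $dx/y$ spans a subbundle $L^{2g-1}$ of the Hodge bundle, of degree $(2g-1)k$. This degree is at most $\chi/2$ by the Arakelov inequality \cite{VZ}, and equality characterizes Teichm\"uller curves \cite{Mo}. Theorem~\ref{A} shows that symplectic fibrations, to which that argument does not apply, have exactly the same maximum. The estimate $\psi_i\le d\chi$ in Proposition~\ref{prop-key} is likewise an equality at the simple poles of a quadratic differential that generates a Teichm\"uller curve \cite{CM}. We have not classified the symplectic fibrations that attain equality.

\medskip
\noindent{\bf(iii)} The proofs rely on the fact that the branch points stay distinct on smooth fibers. They give no improvement of the bounds in \cite{Be02,BK} for non-hyperelliptic fibrations.

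\end{document}
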